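\documentclass{amsart}
\usepackage{amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}[definition]{Question}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\ZFC}{\mathsf{ZFC}}

\title{Ordinal partition relations and $K_4$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For ordinals $\alpha,\beta$ and a graph $G$, the relation $\alpha\to(\beta,G)^2$ says that every graph on $\alpha$ has an independent set of order type $\beta$ or contains a copy of $G$. Erd\H{o}s asked whether $\omega_1^2\to(\omega_1\omega,G)^2$ holds for every graph $G$ with at most $\aleph_1$ vertices that contains neither $K_4$ nor $K_{\aleph_0,\aleph_0}$, and whether it holds at least for finite such $G$.

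We answer both questions. The first has a countable counterexample in $\ZFC$. The second is independent of $\ZFC$: Baumgartner showed that Martin's axiom gives the relation for all finite graphs, and we prove that under the continuum hypothesis it fails for finite graphs of arbitrarily large girth. It then also fails for a blow-up of every finite graph of chromatic number at least four, whereas it holds in $\ZFC$ for every finite graph of chromatic number at most three.

The finite counterexamples all come from one graph on $\omega_1^2$. Its neighborhoods are chosen by a recursion of Erd\H{o}s--Milner type, controlled by a closure operation that sends finite sets to finite sets.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The partition calculus of Erd\H{o}s and Rado \cite{ER} asks how long a well-ordered set must be in order to guarantee homogeneous subsets of prescribed order types. For pairs and two colors this is a question about graphs, and one of the two goals may then be an arbitrary graph instead of a complete one.

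\begin{definition}
For ordinals $\alpha,\beta$ and a graph $G$, the relation
\[\alpha\to(\beta,G)^2\]
holds if every graph with vertex set $\alpha$ has either an independent set of order type $\beta$ or a subgraph, not necessarily induced, isomorphic to $G$. When $G$ is the complete graph $K_n$ we write $\alpha\to(\beta,n)^2$.
\end{definition}

For countable ordinals, Specker \cite{Sp} proved that $\omega^2\to(\omega^2,n)^2$ for all finite $n$. Erd\H{o}s and Milner \cite{EM} showed that for all countable $\beta$ and finite $n$ there is a countable $\alpha$ with $\alpha\to(\beta,n)^2$. Caicedo and Hilton \cite{CH} gave a short proof of this and extended it to the topological setting.

One cardinal higher, the answers depend on set-theoretic hypotheses. Hajnal \cite{Ha} showed that the continuum hypothesis ($\CH$) implies $\omega_1^2\not\to(\omega_1^2,3)^2$, and Erd\H{o}s and Hajnal \cite{EH} showed that it implies $\omega_1\omega\not\to(\omega_1\omega,3)^2$. Larson \cite{La} obtained Hajnal's relation from $\mathfrak d=\aleph_1$, and Golshani \cite{Go} has recently studied its preservation under forcing. In the other direction, Baumgartner \cite{Ba} proved that Martin's axiom implies $\omega_1\omega\to(\omega_1\omega,n)^2$ for all finite $n$. See \cite{Ko} for a survey of the Erd\H{o}s--Hajnal problems.

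Between the two negative relations lies a positive one, also due to Erd\H{o}s and Hajnal \cite{EH}:
\[\omega_1^2\to(\omega_1\omega,3)^2.\]
Baumgartner and Hajnal \cite{BH} showed that under $\CH$ the triangle here cannot be replaced by $K_4$. Erd\H{o}s then asked whether it can be replaced by any $K_4$-free graph. As he reports in \cite{Er}, Baumgartner found that $K_{\aleph_0,\aleph_0}$ is a counterexample, and the problem took the following form. It is Problem 597 in \cite{Bl}.

\begin{question}[Erd\H{o}s]\label{q:erdos}
Let $G$ be a graph with at most $\aleph_1$ vertices that contains neither $K_4$ nor $K_{\aleph_0,\aleph_0}$. Must $\omega_1^2\to(\omega_1\omega,G)^2$? What if $G$ is finite?
\end{question}

The finite case is the substantial one. As far as we know, the only finite graphs for which the relation was known to fail consistently are those that contain $K_4$.

\subsection{Our results}

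The main result, Theorem \ref{t:girth}, shows that forbidding $K_4$ is far from enough. It does not suffice even to forbid all short cycles.

\begin{theorem*}
Assume $\CH$. For every integer $g$ there is a finite graph $G$ with no cycle of length at most $g$ such that $\omega_1^2\not\to(\omega_1\omega,G)^2$.
\end{theorem*}

Together with Baumgartner's theorem, this shows that the finite case of Question \ref{q:erdos} is independent of $\ZFC$ (Corollary \ref{c:indep}).

Section \ref{s:prelim} fixes notation. In Section \ref{s:shift} we dispose of the infinite case with Proposition \ref{p:shift}:

\begin{theorem*}
There is a countable graph $G$, containing neither a triangle nor $K_{\aleph_0,\aleph_0}$, such that $\omega_1^2\not\to(\omega_1+1,G)^2$.
\end{theorem*}

This uses only a classical coloring, and it may well have been noticed before.

In Section \ref{s:three} we extend the Erd\H{o}s--Hajnal relation, obtaining Theorem \ref{t:three}:

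\begin{theorem*}
If $G$ is a finite graph of chromatic number at most $3$, then $\omega_1^2\to(\omega_1\omega,G)^2$.
\end{theorem*}

Section \ref{s:anchored} contains the construction on which all our finite counterexamples rest. In Section \ref{s:four} we use it to prove Theorem \ref{t:four}, which shows that the preceding result is sharp. Here $F(m)$ denotes the graph obtained from $F$ by replacing each vertex with $m$ twins.

\begin{theorem*}
Assume $\CH$. If $F$ is a finite graph with $h$ vertices and chromatic number at least $4$, then $\omega_1^2\not\to(\omega_1\omega,F(2h+1))^2$.
\end{theorem*}

This already gives an explicit triangle-free counterexample with $253$ vertices, and its proof is self-contained. The main theorem is proved in Section \ref{s:girth}, with the help of two results from finite Ramsey theory, due to Ne\v{s}et\v{r}il and R\"odl \cite{NR} and to Reiher and R\"odl \cite{RR}. Section \ref{s:questions} lists some problems that remain.

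Parts of our argument resemble the proof of the weak Erd\H{o}s--Milner theorem in \cite[Section 10]{CH}. There countably many blocks are listed in order type $\omega$ and a point is chosen from each in turn, so that every choice faces only finitely many obstructions. Either these fail to cover the block, or one of them is a large neighborhood and the clique number drops. A similar drop occurs in Section \ref{s:three}. In Section \ref{s:anchored} we run a similar recursion once for every vertex, to choose its neighbors, and we design the obstructions so that they never cover a block.

Choosing neighbors by diagonalization along a $\CH$ enumeration, while keeping neighborhoods almost disjoint, is the method of \cite{Ha,EH,BH}. The new ingredient is the closure operation of Definition \ref{d:anchored}. It lets a single choice take account of vertices arbitrarily far away in the graph while still facing only finitely many obstructions, and this is what gives access to graphs of large girth.

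\section{Preliminaries}\label{s:prelim}

Products and powers of ordinals are ordinal products and powers. We represent $\omega_1^2$ by the set
\[V=\{(\alpha,\xi)\mid\alpha<\xi<\omega_1\}\]
in its lexicographic order, and order types of subsets of $V$ always refer to this order. Members of $V$ are called \emph{points}. We write $x=(\ell(x),r(x))$ and picture $x$ as an interval with these endpoints.

\begin{definition}
Let $x,y\in V$.
\begin{enumerate}
\item $y$ is \emph{inside} $x$ if $\ell(x)<\ell(y)$ and $r(y)<r(x)$.
\item $x$ and $y$ \emph{overlap} if $\ell(x)<r(y)$ and $\ell(y)<r(x)$.
\item $y$ is \emph{older} than $x$, written $y\prec x$, if $r(y)<r(x)$, or if $r(y)=r(x)$ and $\ell(y)<\ell(x)$. We then also say that $x$ is \emph{younger} than $y$.
\end{enumerate}
\end{definition}

The relation $\prec$ well-orders $V$, and each point has only countably many older points. Being inside is transitive. A point inside $x$ is older than $x$ and overlaps $x$. Two points overlap whenever some point is inside both.

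A \emph{column} is a set of the form $\{x\in V\mid\ell(x)=\alpha\}$, and a \emph{column set} is an uncountable subset of a column. A subset of $V$ is \emph{large} if it has uncountable intersection with infinitely many columns, and \emph{big} if it has uncountable intersection with uncountably many columns. A countable union of sets that are not big is not big.

\begin{lemma}\label{l:large}
A set $X\subseteq V$ has a subset of order type $\omega_1\omega$ if and only if it is large.
\end{lemma}

\begin{proof}
A union of $\omega$ column sets in increasing columns has order type $\omega_1\omega$. Conversely, suppose that exactly $m<\omega$ columns meet $X$ in an uncountable set. They cut the rest of $X$ into $m+1$ pieces. Every proper initial segment of such a piece is countable, so each piece has order type at most $\omega_1$. Hence $X$ has order type at most $\omega_1\cdot(2m+1)$.
\end{proof}

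We write $N(x)$ for the set of neighbors of a vertex $x$, and $\chi(G)$ for the chromatic number of $G$. A graph \emph{contains} $G$ if it has a subgraph isomorphic to $G$, and \emph{omits} $G$ otherwise. The \emph{blow-up} $F(m)$ is obtained from a graph $F$ by replacing each vertex with an independent set of size $m$ and each edge with a complete bipartite graph. It has the same chromatic number and the same clique number as $F$.

We use the Dushnik--Miller theorem \cite{DM}, that every graph on $\omega_1$ has an uncountable independent set or an infinite clique. The following result from \cite{Ba} is needed only for the independence statement.

\begin{theorem}[Baumgartner]\label{t:MA}
Assume $\mathsf{MA}_{\aleph_1}$. Then $\omega_1\omega\to(\omega_1\omega,n)^2$ for every finite $n$.
\end{theorem}

\section{The shift graph}\label{s:shift}

The \emph{shift graph} $\Sh$ of Erd\H{o}s and Hajnal has as vertices the pairs $(i,j)$ with $i<j<\omega$, and joins $(i,j)$ to $(j,k)$ whenever $i<j<k$. It answers the first half of Question \ref{q:erdos} in $\ZFC$.

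\begin{proposition}\label{p:shift}
The graph $\Sh$ contains neither a triangle nor $K_{\aleph_0,\aleph_0}$, and $\omega_1^2\not\to(\omega_1+1,\Sh)^2$.
\end{proposition}

The witness is Sierpi\'nski's device of comparing two orderings of the same set.

\begin{proof}
Adjacent vertices of $\Sh$ have different first coordinates. In a triangle, the vertex $(i,j)$ with the least first coordinate would force the other two to have first coordinate $j$, which is impossible.

Now suppose that $P$ and $Q$ are infinite sets of vertices with all edges between them. All but finitely many neighbors of $(i,j)$ have first coordinate $j$. Applying this to $Q$, we see that all members of $P$ have the same second coordinate. So $P$ is finite, a contradiction.

Join two points of $V$ when one is inside the other. Let $X$ have order type $\omega_1+1$, with largest point $y$. Only countably many points of the column of $y$ precede $y$, so $X$ meets some earlier column in an uncountable set. That set contains a point $x$ with $r(x)>r(y)$, and $y$ is inside $x$. Thus $X$ is not independent.

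Suppose that $f$ embeds $\Sh$ in this graph. Color each triple $i<j<k$ according to whether $f(j,k)$ is inside $f(i,j)$ or the reverse. By Ramsey's theorem there is a homogeneous set $n_0<n_1<\cdots$. Put $x_s=f(n_s,n_{s+1})$. Then one of the sequences $(r(x_s))_{s<\omega}$ and $(\ell(x_s))_{s<\omega}$ is strictly decreasing, which is impossible.
\end{proof}

The graph used here contains every finite graph, so it says nothing about the second half of the question.

\section{Graphs of chromatic number three}\label{s:three}

The aim of this section is the following extension of the relation $\omega_1^2\to(\omega_1\omega,3)^2$ of \cite{EH}.

\begin{theorem}\label{t:three}
If $G$ is a finite graph with $\chi(G)\le3$, then $\omega_1^2\to(\omega_1\omega,G)^2$.
\end{theorem}

Every such $G$ is a subgraph of a complete tripartite graph $K_{q,q,q}$. So we fix a positive integer $q$ and a graph on $V$ that omits $K_{q,q,q}$, and we look for a large independent set. The graph omits $K_{3q}$. By the Dushnik--Miller theorem, every column therefore has an uncountable independent subset. Choose one in each column, and let $V_0$ be their union.

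Call a sequence $(A_n)_{n<\omega}$ of column sets in $V_0$ \emph{sparse} if the $A_n$ lie in strictly increasing columns and $N(z)\cap A_n$ is countable whenever $n<m$ and $z\in A_m$.

\begin{lemma}\label{l:sparse}
If there is a sparse sequence, then there is a large independent set.
\end{lemma}

\begin{proof}
Let $(A_n)_{n<\omega}$ be sparse. Among the large subsets of $\bigcup_nA_n$, choose one, $Y$, with the least possible clique number. If $x\in Y$, then $N(x)\cap Y$ has smaller clique number, so it is not large.

Put $Y_n=Y\cap A_n$. Whenever $Y_n$ is uncountable, we can therefore find an uncountable $Y_n'\subseteq Y_n$ and an integer $f(n)>n$ such that $N(x)\cap Y_m$ is countable for all $x\in Y_n'$ and all $m\ge f(n)$. Choose $n_0<n_1<\cdots$ with every $Y_{n_i}$ uncountable and $n_{i+1}\ge f(n_i)$.

Each point of $\bigcup_iY'_{n_i}$ has only countably many neighbors in this union. For earlier columns this holds by sparseness, for its own column by independence, and for later columns by the choice of $f$. Now choose points recursively for $\omega_1$ steps, visiting each $Y'_{n_i}$ uncountably often and always avoiding the points already chosen and their neighbors. The resulting set is large and independent.
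\end{proof}

\begin{lemma}\label{l:bipartite}
If a large set $X\subseteq V_0$ contains no $K_{q,q}$, then there is a sparse sequence.
\end{lemma}

\begin{proof}
Put $X_0=X$. Given a large set $X_n\subseteq X$, let $A$ be a column set in $X_n$. Consider the finite sets $R\subseteq X_n$ for which
\[\{x\in A\mid x\text{ is adjacent to every member of }R\}\]
is uncountable. The empty set is one of them, and each has fewer than $q$ elements. Take a maximal such $R$, and let $A_n$ be the displayed set.

By maximality, $N(z)\cap A_n$ is countable for every $z\in X_n\setminus R$. Let $X_{n+1}$ consist of the points of $X_n\setminus R$ in columns after that of $A$. This set is large, so the recursion continues, and $(A_n)_{n<\omega}$ is sparse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:three}]
By Lemmas \ref{l:large} and \ref{l:sparse}, it is enough to find a sparse sequence. For a column set $A$, let
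\[E(A)=\{y\in V_0\mid N(y)\cap A\text{ is countable}\}.\]

Suppose first that every big $B\subseteq V_0$ contains a column set $A$ such that $B\cap E(A)$ is big. Start with $B_0=V_0$. Given $B_n$, choose such a column set $A_n\subseteq B_n$, and let $B_{n+1}$ consist of the points of $B_n\cap E(A_n)$ in columns after that of $A_n$. Then $(A_n)_{n<\omega}$ is sparse.

Otherwise there is a big $B\subseteq V_0$ such that $B\cap E(A)$ is not big for any column set $A\subseteq B$. Choose column sets $A_n^0\subseteq B$, for $n<\omega$, in strictly increasing columns. For $i<q$, recursively choose
\[y_i\in B\setminus\Big(\{y_0,\dots,y_{i-1}\}\cup\bigcup_{n<\omega}E(A_n^i)\Big),\]
and put $A_n^{i+1}=A_n^i\cap N(y_i)$. These are again column sets. The set $X=\bigcup_nA_n^q$ is large, and each of its points is adjacent to all of $y_0,\dots,y_{q-1}$. So $X$ contains no $K_{q,q}$, and Lemma \ref{l:bipartite} applies.
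\end{proof}

\section{Anchored sets}\label{s:anchored}

We turn to the construction. Each point will choose its older neighbors one after another, and the order in which it does so is part of the structure.

\begin{definition}
Let $W$ be an initial segment of $(V,\prec)$. A \emph{selection} on $W$ assigns to each $x\in W$ a sequence $p_0(x),p_1(x),\dots$ of distinct points inside $x$, which is either empty or of length $\omega$. These points are the \emph{children} of $x$, and $x$ \emph{picks} $p_i(x)$ \emph{before} $p_j(x)$ if $i<j$. The \emph{graph} of the selection joins each point to its children.
\end{definition}

Thus, whenever two points are adjacent, the older is a child of the younger.

\begin{definition}\label{d:anchored}
Fix a selection on $W$, and let $S,Z\subseteq W$.
\begin{enumerate}
\item A point $t\in W$ is \emph{bound by} $Z$ if either $t$ is a child of a member of $Z$, or two distinct overlapping members of $Z$ are children of $t$.
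\item $Z$ is \emph{anchored at} $S$ if $Z$ is finite and for every $z\in Z\setminus S$ there are $v\in Z$ and $t\in W$ such that
\begin{itemize}
\item $z$ and $t$ are children of $v$, and $v$ picks $z$ before $t$; and
\item $t$ is bound by $\{u\in Z\mid u\prec v\}$.
\end{itemize}
We call $(v,t)$ a \emph{witness} for $z$.
\item $\cl(S)$ is the union of all sets anchored at $S$.
\end{enumerate}
\end{definition}

The point $t$ need not belong to $Z$. Note also that the definition allows circularity: the points that bind $t$ may include $z$ itself, or points whose own witnesses involve $z$. Section \ref{s:girth} depends on this.

\begin{theorem}\label{t:construction}
Assume $\CH$. There is a selection on $V$ with the following properties.
\begin{enumerate}[\upshape(a)]
\item Its graph $\Gamma$ has no independent set of order type $\omega_1\omega$.
\item For every $x\in V$, each set anchored at $\{x\}$ is a subset of $\{x\}$.
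\end{enumerate}
\end{theorem}

To illustrate how (b) is used, we first recover the negative relation from \cite{BH}.

\begin{corollary}[Baumgartner--Hajnal]
Assume $\CH$. Then $\omega_1^2\not\to(\omega_1\omega,4)^2$.
\end{corollary}

\begin{proof}
Suppose that $u\prec z\prec y\prec x$ form a clique in $\Gamma$. Let $t$ be the last of $u,z,y$ to be picked by $x$, and let $Z=\{x,y,z,u\}\setminus\{t\}$. If $t=y$, then $t$ has the overlapping children $z$ and $u$. Otherwise $t$ is a child of $y$. In both cases $t$ is bound by $Z\setminus\{x\}$. So $(x,t)$ is a witness for both members of $Z\setminus\{x\}$, and $Z$ is anchored at $\{x\}$, contrary to (b).
\end{proof}

The proof of Theorem \ref{t:construction} uses the following simple facts.

\begin{lemma}\label{l:basic}
Fix a selection on $W$.
\begin{enumerate}
\item If $S\subseteq S'$, then every set anchored at $S$ is anchored at $S'$. A point bound by a set is bound by all of its supersets.
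\item If a nonempty set $Z$ is anchored at $S$, then the youngest member of $Z$ belongs to $S$. In particular, $\cl(\emptyset)=\emptyset$.
\item If $S$ is contained in an initial segment $W'$ of $(W,\prec)$, then $\cl(S)\subseteq W'$, and $\cl(S)$ depends only on the restriction of the selection to $W'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate. For (2), each $z\in Z\setminus S$ is a child of a member of $Z$, so it is not the youngest. For (3), every set $Z$ anchored at $S$ lies in $W'$ by (2). The definition of being anchored refers only to the members of $Z$, their children, and the children of these, all of which lie in $W'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:construction}]
A \emph{target} is a countable subset of $V$ that has infinite intersection with infinitely many columns. Using $\CH$, list all targets as $(D_\nu)_{\nu<\omega_1}$. For $x\in V$ let
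\[\mathcal D(x)=\{D_\nu\mid\nu<r(x)\text{ and every point of }D_\nu\text{ is inside }x\}.\]
This family is countable. If it is nonempty, list it as $(D^x_j)_{j<\omega}$, allowing repetitions.

For each $\xi<\omega_1$, fix an injection $e_\xi:\xi\to\omega$. For each $x\in V$, fix finite sets
\[\emptyset=E_0(x)\subseteq E_1(x)\subseteq\cdots\]
whose union is the set of points older than $x$.

We define the selection by recursion along $\prec$. If $\mathcal D(x)$ is empty, then $x$ has no children, and we put $S_j(x)=E_j(x)$. Otherwise we choose $p_j(x)\in D^x_j$ for $j=0,1,\dots$ in turn. Writing
\[S_j(x)=E_j(x)\cup\{p_i(x)\mid i<j\},\]
we require the point $t=p_j(x)$ to satisfy three rules.
\begin{enumerate}[(R1)]
\item $\ell(t)\ne\ell(p_i(x))$ for all $i<j$.
\item If $w=p_i(x)$ for some $i<j$, and $\ell(t)<r(w)$, then $e_{r(w)}(\ell(x))<e_{r(w)}(\ell(t))$.
\item $t$ is not bound by $\cl(S_j(x))$.
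\end{enumerate}
Rule (R2) makes sense because $\ell(x)<\ell(w)<r(w)$. Rule (R3) refers only to choices made by points older than $x$, by Lemma \ref{l:basic}(3). Along with the recursion we prove:
\begin{equation}\tag{$*$}
\text{$\cl(S)$ is finite for every finite set $S$ of points already treated.}
\end{equation}
By Lemma \ref{l:basic}(3), later choices do not change $\cl(S)$. So when we reach $x$, we know $(*)$ for all finite sets of points older than $x$.

\smallskip\noindent\emph{The rules can be obeyed.}
Let $w$ and $w'$ be distinct overlapping points. Suppose that some $v\prec x$ picks $w$ before $w'$. Since $\ell(w')<r(w)$, rule (R2) for $v$ gives
\[e_{r(w)}(\ell(v))<e_{r(w)}(\ell(w')).\]
This leaves finitely many possibilities for $\ell(v)$. By symmetry, the points $v\prec x$ that have both $w$ and $w'$ as children lie in finitely many columns.

Now consider the choice of $p_j(x)$. The set $C=\cl(S_j(x))$ is finite by $(*)$. By the previous paragraph, the points older than $x$ that have two distinct overlapping children in $C$ lie in finitely many columns. By (R1) for the members of $C$, each column contains at most $|C|$ children of members of $C$. Rules (R1) and (R2) for $x$ exclude only finitely many columns, because the maps $e_\xi$ are injective.

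So, apart from finitely many columns, the three rules exclude only finitely many points of $D^x_j$ from each column. Since $D^x_j$ is a target, it contains an admissible point. The points $p_j(x)$ are distinct by (R1).

\smallskip\noindent\emph{Closures stay finite.}
Let $S$ be a finite set whose youngest member is $x$, and put $S'=S\setminus\{x\}$. Let $j_0$ be least such that $S'\subseteq E_{j_0}(x)$. We claim that
\begin{equation}\label{e:closure}
\cl(S)\subseteq\{x\}\cup\cl(S_{j_0}(x)).
\end{equation}

Let $Z$ be anchored at $S$, and put $Z'=Z\setminus\{x\}$. By Lemma \ref{l:basic}(2), every member of $Z'$ is older than $x$. Fix a witness $(v_z,t_z)$ for each $z\in Z\setminus S$. If $v_z\neq x$, then $v_z\in Z'$ and $\{u\in Z\mid u\prec v_z\}\subseteq Z'$, so $(v_z,t_z)$ remains a witness for $z$ in $Z'$.

If no $v_z$ equals $x$, it follows that $Z'$ is anchored at $S'$. Hence $Z'\subseteq\cl(S_{j_0}(x))$.

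Otherwise, let $j$ be the largest integer such that $(x,p_j(x))$ is one of the chosen witnesses. Every $z$ with $v_z=x$ is then among $p_0(x),\dots,p_{j-1}(x)$. Therefore
\[Z'\text{ is anchored at }S'\cup\{p_i(x)\mid i<j\},\qquad\text{and $p_j(x)$ is bound by $Z'$.}\]
If $j\ge j_0$, then $S'\subseteq E_j(x)$, so $Z'\subseteq\cl(S_j(x))$. Then $p_j(x)$ is bound by $\cl(S_j(x))$, contrary to (R3). Hence $j<j_0$, and again $Z'\subseteq\cl(S_{j_0}(x))$.

This proves \eqref{e:closure}. The set $S_{j_0}(x)$ is finite and consists of points older than $x$, so its closure is finite. Thus $(*)$ is preserved, and the recursion goes through.

\smallskip\noindent\emph{The two properties.}
For (b), take $S=\{x\}$ in \eqref{e:closure}. Then $j_0=0$ and $S_0(x)=\emptyset$, so $\cl(\{x\})\subseteq\{x\}$.

For (a), let $X$ be large, and let $A\subseteq X$ be a column set in the first column that meets $X$ uncountably. Then $X$ contains a target $D_\nu$ all of whose points lie in later columns. Choose $x\in A$ such that $r(x)>\nu$ and $r(x)>r(y)$ for every $y\in D_\nu$. Then $D_\nu\in\mathcal D(x)$, so $x$ has a child in $D_\nu\subseteq X$. Hence $X$ is not independent, and (a) follows from Lemma \ref{l:large}.
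\end{proof}

In the next two sections we assume $\CH$ and fix a selection as in Theorem \ref{t:construction}, with graph $\Gamma$. By (a), we have $\omega_1^2\not\to(\omega_1\omega,G)^2$ for every graph $G$ that $\Gamma$ omits. From now on we use only property (b).

\section{Graphs of chromatic number four}\label{s:four}

Here we show that Theorem \ref{t:three} cannot be improved.

\begin{theorem}\label{t:four}
Assume $\CH$. If $F$ is a finite graph with $h$ vertices and $\chi(F)\ge4$, then $\Gamma$ omits $F(2h+1)$. Hence $\omega_1^2\not\to(\omega_1\omega,F(2h+1))^2$.
\end{theorem}

By Theorem \ref{t:three}, $\Gamma$ contains every finite bipartite graph. The point of the next lemma is that a certain bipartite graph does not occur in one particular order.

\begin{lemma}\label{l:layers}
There are no eight distinct points $x,y_1,y_2,y_3,z_1,z_2,z_3,u$ such that every $y_i$ is a child of $x$, every $z_j$ is a child of every $y_i$, and $u$ is a child of every $z_j$.
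\end{lemma}

\begin{proof}
Suppose there are. Renumber the $y_i$ so that $x$ picks $y_3$ after the other two, and $y_1\prec y_2$. Then renumber the $z_j$ so that $y_2$ picks $z_3$ after the other two. Let
\[Z=\{x,y_1,y_2,z_1,z_2\}.\]

The points $z_1$ and $z_2$ overlap, since $u$ is inside both. They are children of $y_3$ and are older than $x$. So $(x,y_3)$ is a witness for $y_1$ and for $y_2$.

The point $z_3$ is a child of $y_1$, which belongs to $Z$ and is older than $y_2$. So $(y_2,z_3)$ is a witness for $z_1$ and for $z_2$.

Thus $Z$ is anchored at $\{x\}$, contrary to Theorem \ref{t:construction}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:four}]
Suppose that $\Gamma$ contains $F(2h+1)$. For each vertex $a$ of $F$, let $W_a\subseteq V$ be the corresponding class of $2h+1$ points.

We first choose three-element sets $U_a\subseteq W_a$ such that, of any two of them, one lies entirely before the other in $\prec$. Take the shortest $\prec$-initial segment of $\bigcup_aW_a$ that contains three points of a single class $W_a$, and let $U_a$ consist of these three points. Discard this segment and the rest of $W_a$, and repeat. In each round every other class loses at most two points. So after $h-1$ rounds the last class still has at least three.

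The sets $U_a$ now order the vertices of $F$ linearly. Label each vertex with the largest number of vertices in an increasing path that ends there. This labeling is a proper coloring, so $F$ has an increasing path $a_1a_2a_3a_4$. Take $u\in U_{a_1}$ and $x\in U_{a_4}$, and write $U_{a_2}=\{z_1,z_2,z_3\}$ and $U_{a_3}=\{y_1,y_2,y_3\}$. The older end of every edge of $\Gamma$ is a child of the younger end, so these points contradict Lemma \ref{l:layers}.
\end{proof}

Theorems \ref{t:three} and \ref{t:four} together give an exact answer for blow-ups.

\begin{corollary}
Assume $\CH$, and let $F$ be a finite graph. Then $\omega_1^2\to(\omega_1\omega,F(m))^2$ holds for every positive integer $m$ if and only if $\chi(F)\le3$.
\end{corollary}

\begin{remark}
The wheel with five spokes is $K_4$-free and has chromatic number $4$, so it yields a $K_4$-free counterexample with $6\cdot13=78$ vertices. The Gr\"otzsch graph is triangle-free and has chromatic number $4$, so it yields a triangle-free counterexample with $11\cdot23=253$ vertices.
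\end{remark}

\section{Graphs of large girth}\label{s:girth}

The blow-ups of the previous section are full of $4$-cycles. We now prove the main theorem, which shows that short cycles are not the reason for the failure.

\begin{theorem}\label{t:girth}
Assume $\CH$. For every integer $g\ge3$ there is a finite graph $G$ of girth greater than $g$ that $\Gamma$ omits. Hence $\omega_1^2\not\to(\omega_1\omega,G)^2$.
\end{theorem}

The idea is to take a deep tree as the anchored set, and to bind the witness of each of its vertices by leaves that are far away. For this we must control both the ages of the vertices and the order in which they are picked. Two results from finite Ramsey theory provide the control.

All hypergraphs below are finite. A \emph{cycle of length} $n\ge2$ in a hypergraph consists of distinct edges $e_1,\dots,e_n$ and distinct vertices $v_1,\dots,v_n$ with $v_i\in e_i\cap e_{i+1}$, where indices are taken modulo $n$. A hypergraph has \emph{girth greater than $g$} if it has no cycle of length at most $g$. For graphs this is the usual notion. The \emph{distance} between two vertices is the least number of edges in a path joining them, and is infinite if there is no such path.

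The first result is the ordering theorem of \cite{NR}. It was used there in a similar way, to find graphs of large girth that are not Hasse diagrams.

\begin{theorem}[Ne\v{s}et\v{r}il--R\"odl]\label{t:NR}
Let $k,g\ge2$, and let $F$ be a $k$-uniform hypergraph of girth greater than $g$ with a linear order on its vertices. There is a $k$-uniform hypergraph $F'$ of girth greater than $g$ such that, for every linear order on the vertices of $F'$, there is an order-preserving embedding of $F$ into $F'$.
\end{theorem}

The second is the girth Ramsey theorem of \cite{RR}; see also the survey \cite{Re}.

\begin{theorem}[Reiher--R\"odl]\label{t:RR}
Let $k,g\ge2$, and let $F$ be a $k$-uniform hypergraph of girth greater than $g$. There is a $k$-uniform hypergraph $H$ of girth greater than $g$ such that every coloring of the edges of $H$ with two colors has a monochromatic copy of $F$.
\end{theorem}

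We apply these to the following hypergraph. If $w$ is a vertex of a rooted tree other than the root, then $w^-$ denotes its neighbor in the direction of the root.

\begin{lemma}\label{l:hypergraph}
For every $g\ge3$ there are a finite rooted tree $T$ with root $x$ and at least two leaves, and a $3$-uniform hypergraph $F_0$ of girth greater than $g$, whose edges are as follows.
\begin{enumerate}[\upshape(i)]
\item For each $w\in T\setminus\{x\}$, an edge $\{w^-,w,t_w\}$.
\item For each $w\in T\setminus\{x\}$, an edge $\{t_w,a_w,b_w\}$, where $a_w$ and $b_w$ are distinct leaves of $T$.
\item For each leaf $a$ and each $1\le i\le g$, an edge $\{c^a_{i-1},c^a_i,d^a_i\}$, where $c^a_0=a$ and $c^a_g=u$.
\end{enumerate}
Here $u$, the $t_w$, the $d^a_i$, and the $c^a_i$ with $0<i<g$ are distinct vertices outside $T$. All leaves of $T$ have the same depth.
\end{lemma}

\begin{proof}
Let $T$ be a complete binary tree with $n\ge4\cdot18^g$ leaves, so that it has $2n-2$ vertices other than the root. The edges of type (i) form no cycle, since $T$ is a tree and each $t_w$ lies in just one of them.

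We add the edges of type (ii) one at a time, never putting a leaf in more than eight of them. Every vertex then lies in at most nine edges. So fewer than $18^g$ vertices are at distance less than $g$ from any given vertex.

At any stage, the number of leaves that already lie in eight edges of type (ii) is at most $2(2n-2)/8<n/2$. More than $2\cdot18^g$ leaves are therefore still available. Choose an available leaf $a_w$ at distance at least $g$ from $t_w$, and then an available leaf $b_w$ at distance at least $g$ from both $t_w$ and $a_w$. Any cycle through the new edge $\{t_w,a_w,b_w\}$ has length greater than $g$.

Finally add the edges of type (iii). Each $d^a_i$ lies in one edge, and each $c^a_i$ with $0<i<g$ lies in two. So a cycle that uses an edge of type (iii) uses all $g$ edges belonging to the same leaf. It then passes through $u$ and uses all $g$ edges belonging to another leaf. Its length is therefore at least $2g$.
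\end{proof}

We need two linear orders $<_1$ and $<_2$ on the vertices of $F_0$. In both of them, the $d^a_i$ come first. They are followed by the vertices $c^a_i$ with $0<i\le g$, arranged so that $c^a_i$ precedes $c^a_{i-1}$ for $1<i\le g$, and then by everything else. In both, a vertex of $T$ precedes all vertices of $T$ of smaller depth. The orders differ in where they put the $t_w$.
\begin{itemize}
\item In $<_1$, the vertex $t_w$ comes after all vertices of $T$ of the same depth as $w$, and before all vertices of $T$ of smaller depth.
\item In $<_2$, the vertex $t_w$ comes before all vertices of $T$.
\end{itemize}

Call a triple of points $a\prec b\prec c$ a \emph{fork} if $a$ and $b$ are both children of $c$. The fork is \emph{increasing} if $c$ picks $a$ before $b$, and \emph{decreasing} otherwise.

\begin{lemma}\label{l:forks}
There is no order-preserving map from $(F_0,<_1)$ to $(V,\prec)$ that sends every edge to an increasing fork. There is no order-preserving map from $(F_0,<_2)$ to $(V,\prec)$ that sends every edge to a decreasing fork.
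\end{lemma}

\begin{proof}
Suppose that there is a map of either kind, and identify the vertices of $F_0$ with their images. We show that $T$ is anchored at $\{x\}$, contrary to Theorem \ref{t:construction}(b). More precisely, we check that $(w^-,t_w)$ is a witness for each $w\in T\setminus\{x\}$. Note that every leaf is older than $w^-$.

Consider first $<_1$. Here $w\prec t_w\prec w^-$, and this fork is increasing, so $w^-$ picks $w$ before $t_w$. The youngest point of the edge $\{t_w,a_w,b_w\}$ is $t_w$, so $a_w$ and $b_w$ are children of $t_w$. The edges of type (iii) show that $c^a_i$ is a child of $c^a_{i-1}$, so $u$ is inside every leaf. Hence $a_w$ and $b_w$ overlap, and $t_w$ is bound by the set of leaves.

Now consider $<_2$. Here $t_w\prec w\prec w^-$, and this fork is decreasing, so again $w^-$ picks $w$ before $t_w$. The youngest point of the edge $\{t_w,a_w,b_w\}$ is now one of the two leaves, and $t_w$ is a child of that leaf. So again $t_w$ is bound by the set of leaves.
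\end{proof}

\begin{proof}[Proof of Theorem \ref{t:girth}]
Let $F$ be the disjoint union of $(F_0,<_1)$ and $(F_0,<_2)$, ordered by putting one after the other. Obtain $F'$ from $F$ by Theorem \ref{t:NR}, and obtain $H$ from $F'$ by Theorem \ref{t:RR}, in both cases with $k=3$. Fix any linear order $<$ on the vertices of $H$.

Define a graph $K$ on the same ordered vertex set as follows: for each edge $\{a,b,c\}$ of $H$ with $a<b<c$, join $c$ to $a$ and to $b$. We check that $K$ has girth greater than $g$. Two edges of $H$ share at most one vertex, so each edge of $K$ comes from exactly one edge of $H$. In a cycle of $K$, two edges that come from the same edge of $H$ share a vertex, and so they are consecutive. Merging such pairs turns a cycle of length $n$ in $K$ into a cycle of length between $2$ and $n$ in $H$. Hence $n>g$.

Apply Theorem \ref{t:NR} to the ordered graph $K$, with $k=2$. This gives a finite graph $G$ of girth greater than $g$ such that every linear ordering of $G$ contains an order-preserving copy of $K$. We claim that $\Gamma$ omits $G$.

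Suppose not. Ordering a copy of $G$ in $\Gamma$ by $\prec$, we obtain an embedding of $K$ into $\Gamma$ that carries $<$ to $\prec$. It sends every edge of $H$ to a fork. Color each edge of $H$ according to whether this fork is increasing or decreasing.

By the choice of $H$, there is a monochromatic copy of $F'$. By the choice of $F'$, this copy, ordered by $<$, contains order-preserving copies of both $(F_0,<_1)$ and $(F_0,<_2)$. Whichever the color is, one of these two copies contradicts Lemma \ref{l:forks}.
\end{proof}

This completes the answer to Question \ref{q:erdos}.

\begin{corollary}\label{c:indep}
Suppose that $\ZFC$ is consistent. For every $g\geq3$, the statement
\begin{center}
``$\omega_1^2\to(\omega_1\omega,G)^2$ for every finite graph $G$ of girth greater than $g$''
\end{center}
is independent of $\ZFC$. So is the corresponding statement for all finite $K_4$-free graphs.
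\end{corollary}

\begin{proof}
Both statements fail under $\CH$, by Theorem \ref{t:girth}. Both hold under $\mathsf{MA}_{\aleph_1}$, by Theorem \ref{t:MA}, since every finite graph is a subgraph of some $K_n$.
\end{proof}

\section{Questions}\label{s:questions}

Section \ref{s:four} determines, under $\CH$, which finite graphs have all their blow-ups among the positive instances. For individual graphs we have no such description. We do not know whether $\Gamma$ omits as many finite graphs as possible.

\begin{question}
Assume $\CH$. Which finite graphs $G$ satisfy $\omega_1^2\to(\omega_1\omega,G)^2$? Does every $K_4$-free planar graph?
\end{question}

The graphs in Theorem \ref{t:girth} have a long increasing path in every ordering, so their chromatic number grows with $g$. Those in Theorem \ref{t:four} can have chromatic number $4$, but they contain $4$-cycles.

\begin{question}
Given $k$, is there an integer $g$ such that $\omega_1^2\to(\omega_1\omega,G)^2$ for every finite graph $G$ with $\chi(G)\le k$ and girth greater than $g$?
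\end{question}

Lastly, $\CH$ entered our construction only by providing $\aleph_1$ targets such that every large set contains one of them. Larson's work \cite{La} suggests that a scale might serve instead.

\begin{question}
Do Theorems \ref{t:four} and \ref{t:girth} follow from $\mathfrak d=\aleph_1$?
\end{question}

\end{document}
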